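\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\quad}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\PV}{\mathrm{PV}\!\!}
\newcommand{\const}{\mathrm{const}}
\newcommand{\lm}{\lambda}
\newcommand{\wt}{\widetilde}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf On the $q$-Fourier transformation\\ with two unrelated sets of Askey--Wilson parameters}

\bigskip
{\bf Abstract}
\end{center}

Askey, Rahman and Suslov built a $q$-Fourier transformation on a Poisson
kernel that mixes two families of Askey--Wilson polynomials. Their eight
parameters lie in $(-1,1)$ and are tied by two relations. Here these
restrictions are removed. For arbitrary complex parameters we expand the
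kernel in partial fractions with explicit residues. For any two
Askey--Wilson measures, discrete masses allowed, we invert the
transformation with $0<|t|<1$ on all of $L^1$ and describe its range by a
Hardy space of an ellipse. In the singular case $|t|=1$ the inversion
formula holds in $L^p$ for $p>3/2$, and this exponent is best possible.

\sect{1. Introduction.}
The classical Fourier transform
\[
F[g](x)=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty e^{ixy}g(y)\,dy \tag{1.1}
\]
multiplies the $n$th Hermite function $\Psi_n$ by $i^n$. Its kernel is
therefore the value at $t=i$ of Mehler's sum $\sum t^n\Psi_n(x)\Psi_n(y)$, a
fact on which Wiener [20] based his account of the subject. Seen in this
way, inversion means replacing $t$ by $1/t$, and the work lies in
understanding the sum on and beyond its circle of convergence.

Askey, Atakishiyev and Suslov [1] carried this idea over to the continuous
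$q$-Hermite polynomials, where the transform becomes a singular integral on
$(-1,1)$. Rahman and Suslov [15] did the same for the Askey--Wilson
polynomials, using the Poisson kernel of Rahman and Verma [16]. Askey,
Rahman and Suslov [2] then let the two polynomials in the bilinear sum have
different parameters $\lm=(a,b,c,d)$ and $\mu=(\alpha,\beta,\gamma,\delta)$,
all in $(-1,1)$ and subject to
\[
\alpha\gamma=ac,\qquad \beta\delta=bd. \tag{1.2}
\]
They wrote this kernel as a sum of three fourfold series and read off its
poles. From these they derived orthogonality relations in the sense of
distributions, and an inversion formula made up of an integral and finitely
many point terms. That formula is stated for bounded continuous functions,
when $\gamma/c>1$ is not a power of $q$.

Later work has mostly concerned other sums or lower families. Koelink and
Van der Jeugt [14] evaluated a bilinear sum of Askey--Wilson polynomials with
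different coefficients, again under two relations like (1.2). Cohl and
Groenevelt [5] found the nonsymmetric kernel of the
$q^{-1}$-Al-Salam--Chihara polynomials. Operators built on the $q$-Hermite
kernel were studied by Suslov [18], by Ismail, Zhang and Zhou [12] and by
Ismail and Zhou [13], and an elliptic relative was inverted by Spiridonov and
Warnaar [17]. In [12] the range of such an operator is found on $L^2$, and
the question for weighted $L^p$ spaces is left open. We know of no treatment
of the transformation for two unrelated Askey--Wilson families.

Our aim is to give one, with no relation between $\lm$ and $\mu$. We shall
prove the following.
\begin{itemize}
\item For all complex $\lm,\mu$ the kernel has an explicit partial fraction
expansion in $t$ (Theorem 1). For generic complex $\lm,\mu$ and every
$t\ne0$, contour integrals give a transform pair on entire functions
(Theorem 2).
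\item For any two positive Askey--Wilson measures, mass points allowed, and
$0<|t|<1$, an explicit inversion formula holds almost everywhere for every
integrable function (Theorems 3 and 4). The range is determined exactly
(Theorem 5).
\item For $|t|=1$ inversion holds in $L^p$ when $p>3/2$, and in general
fails when $p\le3/2$ (Theorem 6).
\end{itemize}

We do not try to sum the kernel. We expand each polynomial in powers of
$q^n$, after which the sum over $n$ is geometric. This expansion is not new
in substance: its first term is due to Ismail and Wilson [11], and a complete
asymptotic expansion to Ismail [10]. Its two halves are the Jost solutions of
scattering theory, see Geronimo and Case [8]. The comparison with power
series in sections 10 and 11 follows the pattern of Szeg\H o's theorem on
expansions in an ellipse [19, Chapter 9] and of the transplantation theorem
of Askey and Wainger [3].

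Section 2 recalls the polynomials. The formula for the kernel is stated in
section 3 and derived in sections 4 and 5. Section 6 treats the
multiplication law and the limit $t\to1$, and sections 7 and 8 the complex
and real orthogonality. The transformation is inverted, and its range found,
in sections 9--11. Section 12 lists some special cases, among them that
of [2].

\sect{2. The Askey--Wilson polynomials.}
Throughout, $0<q<1$. We use the notation of [7] but omit the base, so that
$(a_1,\dots,a_r)_n=(a_1;q)_n\cdots(a_r;q)_n$. We put
\[
x=\tfrac12(z+z^{-1}),\qquad y=\tfrac12(w+w^{-1}),\qquad f[z]=f(x),
\]
with $z=e^{i\theta}$, $w=e^{i\phi}$ when $x,y\in[-1,1]$. For $R>1$, $E_R$ is
the interior of an ellipse, namely the image of $1/R<|z|<R$ in the $x$-plane.

The Askey--Wilson polynomials [4] are
\[
P_n(x)=a^{-n}(ab,ac,ad)_n\;{}_4\phi_3\!\left[\begin{matrix}q^{-n},\,abcdq^{n-1},\,az,\,a/z\\
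ab,\,ac,\,ad\end{matrix};q,q\right]. \tag{2.1}
\]
They are symmetric polynomials in $a,b,c,d$. Their generating function [11] is
\[
\sum_{n=0}^\infty\frac{P_n(x)\,s^n}{(q,ab,cd)_n}
={}_2\phi_1(az,bz;ab;q,s/z)\;{}_2\phi_1(c/z,d/z;cd;q,sz). \tag{2.2}
\]
Let
\[
A(z)=\frac{(az,bz,cz,dz)_\infty}{(z^2)_\infty},\qquad W(z)=\frac1{A(z)A(1/z)}, \tag{2.3}
\]
\[
N_n=\frac{(abcdq^{n-1})_n\,(abcdq^{2n})_\infty}
{(q^{n+1},abq^n,acq^n,adq^n,bcq^n,bdq^n,cdq^n)_\infty}. \tag{2.4}
\]
A superscript $\lm$ or $\mu$ shows, when necessary, which parameters are meant.

We need two forms of the orthogonality relation, both from [4, \S2]. Call
$\lm$ {\it generic} if neither $abcd$ nor any product of two entries, squares
included, lies in $\{1,q^{-1},q^{-2},\dots\}$. Say that a cycle $\Gamma$
{\it separates} a list of numbers $e$ if it winds once around $0$ and around
each $eq^k$, $k\ge0$, and does not wind around their reciprocals. If $\lm$ is
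generic and $\Gamma$ separates $a,b,c,d$, then $\deg P_n=n$, $N_n\ne0$ and
\[
\frac1{4\pi i}\oint_\Gamma P_l[z]P_n[z]W(z)\frac{dz}z=N_n\delta_{l,n}. \tag{2.5}
\]

Call $\lm$ {\it admissible} if its entries are real or occur in conjugate
pairs, and none of $ab,ac,ad,bc,bd,cd$ lies in $[1,\infty)$. Then
\[
\int P_lP_n\,d\nu=N_n\delta_{l,n},\qquad
d\nu=\frac{W(e^{i\theta})}{2\pi}\,d\theta\Big|_{0<\theta<\pi}+\sum_{j=1}^J\omega_j\delta_{x_j}. \tag{2.6}
\]
Here $N_n>0$, $\omega_j>0$, and $x_j=\frac12(z_j+z_j^{-1})$, where the $z_j$
are the zeros of $A$ in $|z|<1$.

In the admissible case an entry of modulus at least $1$ is real, and there is
at most one such entry of each sign. So the zeros of $(az,bz,cz,dz)_\infty$
in $|z|\le1$ are real and simple, and $1/A$ is holomorphic near the unit
circle. On that circle $W=|A|^{-2}$ is positive, except for a double zero at
each of the points $\pm1$ where $A$ has a pole. If all the entries lie in the
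open unit disc, then $J=0$ and $A$ has poles at both $1$ and $-1$. If, say,
$z_j=1/(aq^l)$, then at $x_j$ the series in (2.1) has at most $l+1$ terms,
each $O(q^{-nl})$. Hence
\[
P_n(x_j)=O(|z_j|^n). \tag{2.7}
\]

\sect{3. The nonsymmetric Poisson kernel.}
Several normalizations of the kernel are in use, and we treat them together.
A sequence $m_n$ of nonzero numbers is {\it regular} if $m_n=M(q^n)$ for all
large $n$, where $M$ is holomorphic at $0$ and $M(0)\ne0$. Products and
quotients of regular sequences are regular. For generic or admissible $\lm$
the sequence $N_n$ is regular and tends to $1$. We fix a regular sequence and
define
\[
K_t(x,y)=\sum_{n=0}^\infty m_nt^nP_n^\lm(x)P_n^\mu(y). \tag{3.1}
\]

To state the result we need the polynomials
\[
S_k(a,b;z)=\sum_{j=0}^k\frac{(q)_k}{(q)_j(q)_{k-j}}\,(qz/a)_j\,(az)_{k-j}\,a^jb^{k-j}, \tag{3.2}
\]
the rational functions
\[
e_k^\lm(z)=\frac{S_k(a,b;z)\,S_k(c,d;z)}{(q,qz^2)_k}, \tag{3.3}
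\]
and the finite sums
\[
C_k(z,w)=\sum_{i+j+l=k}e_i^\lm(z)\,e_j^\mu(w)\,\kappa_l,\qquad
\sum_{l=0}^\infty\kappa_lu^l=\frac{M(u)}{(qu,abu,cdu,qu,\alpha\beta u,\gamma\delta u)_\infty}. \tag{3.4}
\]
In particular $C_0=M(0)$. Let $\Lambda=\max(1,|a|,\dots,|\delta|)$. Choose an
integer $n_0$ such that $q^{n_0}\Lambda^2<1$, $M$ is holomorphic on
$|u|\le q^{n_0}$, and $m_n=M(q^n)$ for $n\ge n_0$. In the setting of [2] one
may take $n_0=1$.

\stm{Theorem 1}{Let $\lm,\mu\in\mathbb C^4$ be arbitrary. The kernel
continues meromorphically to all $t$, and for $z^2,w^2\notin q^{\mathbb Z}$
\begin{align*}
K_t(x,y)={}&\sum_{n<n_0}m_nt^nP_n^\lm(x)P_n^\mu(y) \tag{3.5}\\
&+\sum_{\pm}A^\lm(1/z)A^\mu(1/w)\sum_{k=0}^\infty C_k(z,w)\,\frac{(tq^kzw)^{n_0}}{1-tq^kzw},
\end{align*}
where $\sum_\pm$ runs over the four substitutions
$(z,w)\to(z^{\pm1},w^{\pm1})$. The series converges locally uniformly away
from the zeros of its denominators. Moreover,
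\[
(tzw,\,tz/w,\,tw/z,\,t/zw)_\infty\,K_t(x,y) \tag{3.6}
\]
is an entire function of $(t,x,y)$.}

\sect{4. Expansion of the polynomials in powers of $q^n$.}
By the $q$-binomial theorem,
\[
\sum_{k=0}^\infty\frac{S_k(a,b;z)}{(q)_k}\,v^k=\frac{(qzv,abzv)_\infty}{(av,bv)_\infty}. \tag{4.1}
\]
Cauchy's estimate gives $S_k=O(\Lambda_1^k)$ for every
$\Lambda_1>\max(|a|,|b|)$, locally uniformly in $a,b,z$. Therefore
\[
\Phi(u,z)=\frac1{(qu,abu,cdu)_\infty}\sum_{k=0}^\infty e_k(z)u^k \tag{4.2}
\]
is holomorphic, also in the parameters, for $|u|<\Lambda^{-2}$ and
$z^2\notin\{q^{-1},q^{-2},\dots\}$. Note that $\Phi(0,z)=1$.

\stm{Lemma 1}{If $q^n\Lambda^2<1$ and $z^2\notin q^{\mathbb Z}$, then
\[
P_n(x)=A(1/z)\,z^n\,\Phi(q^n,z)+A(z)\,z^{-n}\,\Phi(q^n,1/z). \tag{4.3}
\]}

\pf The hypothesis forces $n\ge1$. By analytic continuation in $z$, and in the
parameters on the polydisc of radius $q^{-n/2}$, we may suppose that
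$|a|,|b|,|c|,|d|<1$ and $|z|=1$, $z\ne\pm1$. Put
$\psi_{ab}(s,z)={}_2\phi_1(a/z,b/z;ab;q,sz)$. Taking $v=q^j/z$ in (4.1), we get
\[
\frac{(a/z,b/z)_j}{(q,ab)_j}=\frac{(a/z,b/z)_\infty}{(q,ab)_\infty}
\sum_{k=0}^\infty\frac{S_k(a,b;z)}{(q)_k}\,z^{-k}q^{jk}.
\]
Multiplying by $(sz)^j$ and summing over $j$ gives the continuation
\[
\psi_{ab}(s,z)=\frac{(a/z,b/z)_\infty}{(q,ab)_\infty}
\sum_{k=0}^\infty\frac{S_k(a,b;z)\,z^{-k}}{(q)_k\,(1-sq^kz)}, \tag{4.4}
\]
whose coefficients are absolutely summable.

The right side of (2.2) is $G(s)=\psi_{ab}(s,1/z)\psi_{cd}(s,z)$. By (4.4) it
has at most simple poles at $s=q^{-k}z^{\pm1}$, and it is uniformly bounded on
the circles $|s|=q^{-l-1/2}$, $l\ge0$. Since $n\ge1$, the coefficient of $s^n$
in $G$ is minus the sum of the residues of $G(s)s^{-n-1}$ at these poles.

The $q$-Euler transformation [7, (III.3)] reads
$(s/z)_\infty\psi_{ab}(s,1/z)=(sz)_\infty\psi_{ab}(s,z)$. Let $s\to q^{-k}/z$
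in it, and use (4.4) together with
$(q^{-k})_k/(q^{-k}z^{-2})_k=z^{2k}(q)_k/(qz^2)_k$. The result is
\[
\psi_{ab}(q^{-k}/z,1/z)=\frac{(a/z,b/z)_\infty}{(ab,z^{-2})_\infty}\,
\frac{S_k(a,b;z)\,z^k}{(qz^2)_k}. \tag{4.5}
\]
By (4.5), and (4.4) for $\psi_{cd}$, the pole $q^{-k}/z$ contributes
\[
\frac{A(1/z)}{(q,ab,cd)_\infty}\,e_k(z)\,(zq^k)^n
\]
to $P_n(x)/(q,ab,cd)_n$. Since $G$ is unchanged by $z\to1/z$, the pole
$q^{-k}z$ contributes the same expression with $1/z$ for $z$. Summing over $k$
gives (4.3). \qed

Apply (4.3) on a circle $|z|=R_0$ slightly larger than the unit circle. The
maximum principle, used for $P_n$ inside the ellipse and for $z^{-n}P_n[z]$
outside, shows that for every $R_0>1$
\[
|P_n[z]|\le\const\cdot\max(|z|,R_0)^n,\qquad |z|\ge1. \tag{4.6}
\]

\sect{5. Computation of $K_t(x,y)$.}
We now prove Theorem 1. By (3.4) and (4.2),
\[
M(u)\,\Phi^\lm(u,z)\,\Phi^\mu(u,w)=\sum_{k=0}^\infty C_k(z,w)u^k, \tag{5.1}
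\]
and the left side is holomorphic on $|u|\le q^{n_0}$. So
$\sum|C_k(z,w)|q^{kn_0}$ converges, locally uniformly for
$z^2,w^2\notin\{q^{-1},q^{-2},\dots\}$. For $n\ge n_0$, Lemma 1 gives
\[
m_nt^nP_n^\lm(x)P_n^\mu(y)=\sum_\pm A^\lm(1/z)A^\mu(1/w)\sum_{k=0}^\infty C_k(z,w)\,(tq^kzw)^n.
\]
For small $t$ the double series in $n$ and $k$ converges absolutely, and the
sum over $n\ge n_0$ yields (3.5). The right side of (3.5) is meromorphic in the
whole $t$-plane.

The Taylor coefficients in $t$ of (3.6) are polynomials in $x$ and $y$. Take
$R>1$ with $R^2\notin q^{\mathbb Z}$. For $|z|=|w|=R$, formula (3.5) shows that
(3.6) is entire in $t$ and continuous in $(t,z,w)$. Its Taylor series
therefore converges uniformly for such $z,w$ and bounded $t$. By the maximum
principle it converges uniformly for $x,y\in E_R$ and bounded $t$. Since $R$
can be taken arbitrarily large, (3.6) is entire. \qed

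\sect{6. The multiplication law and the limit $t\to1$.}
From here on $\lm$ and $\mu$ are admissible, except in section 7. For
$g\in L^1(\nu^\mu)$ and $|t|<1$ put $\hat g_n=\int gP_n^\mu\,d\nu^\mu$ and
\[
F_tg(x)=\int K_t(x,y)g(y)\,d\nu^\mu(y)=\sum_{n=0}^\infty m_nt^n\hat g_nP_n^\lm(x). \tag{6.1}
\]
By (2.7) and (4.6) the series converges uniformly on the support of $\nu^\lm$,
and locally uniformly in $E_{1/|t|}$. Define a second regular sequence by
\[
m_n\wt m_nN_n^\lm N_n^\mu=1. \tag{6.2}
\]
A tilde will mean that $\lm$ and $\mu$ are interchanged and $m_n$ is replaced
by $\wt m_n$. Let
\[
Q_r(x,y)=\sum_{n=0}^\infty r^nP_n(x)P_n(y)/N_n
\]
be the symmetric Poisson kernel, and write $Q_rg$ for the corresponding
integral operator. For $|s|,|t|<1$, orthogonality gives
\[
\int\wt K_s(y,x)K_t(x,y')\,d\nu^\lm(x)=Q^\mu_{st}(y,y'),\qquad
\wt F_sF_tg=Q^\mu_{st}g. \tag{6.3}
\]

In [2] the passage to a delta function goes through a positive kernel in
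product form. In its place we use the following bound.

\stm{Lemma 2}{For $0\le r<1$ and $0\le\theta,\phi\le\pi$,
\[
|Q_r(\cos\theta,\cos\phi)|\,W(e^{i\phi})\le\const\cdot\frac{1-r}{(1-r)^2+(\theta-\phi)^2}. \tag{6.4}
\]}

\pf By Theorem 1,
\[
U(r,x,y)=(1-rzw)(1-r/zw)(1-rz/w)(1-rw/z)\,Q_r(x,y)
\]
is holomorphic near $[0,1]\times[-1,1]^2$. Let $I,I'$ be disjoint closed
intervals in $(-1,1)$. As $r\to1$, $Q_r$ converges uniformly on $I\times I'$
to a continuous function $Q_1$. If $g\in L^2(\nu)$ is supported in $I'$, then
$Q_rg\to g$ in $L^2(\nu)$ by Parseval's formula, so $Q_1g=0$ on $I$. Hence
$Q_1=0$ on $I\times I'$. By analyticity $U(1,x,y)\equiv0$, and so
$U=(1-r)U_1$ with $U_1$ holomorphic.

Since $|1-rz/w|^2$ is comparable with $(1-r)^2+(\theta-\phi)^2$, it remains to
show that
\[
|U_1(r,x,y)|\,W(w)\le\const\cdot|1-rzw|^2. \tag{6.5}
\]
The right side vanishes only at $(r,\theta,\phi)=(1,0,0)$ and $(1,\pi,\pi)$.
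Near the first point it is comparable with $(1-r)^2+\theta^2+\phi^2$. If $A$
has a pole at $1$, then $W(w)=O(\phi^2)$ and (6.5) follows. Otherwise, letting
$z\to1$ in (4.3) shows that $P_n(1)$ is bounded. Then
$U_1(r,1,1)=(1-r)^3Q_r(1,1)=O((1-r)^2)$, and therefore
\[
U_1(r,x,y)=O\big((1-r)^2+(1-x)+(1-y)\big),
\]
which again gives (6.5). The second point is handled in the same way. \qed

\stm{Lemma 3}{The operators $Q_r$, $0\le r<1$, are uniformly bounded on
$L^p(\nu)$ for $1\le p\le\infty$. As $r\to1$, $Q_rg\to g$ in $L^p(\nu)$ if
$g\in L^p(\nu)$ and $p<\infty$, and uniformly on the support of $\nu$ if $g$ is
continuous there. For $g\in L^1(\nu)$ the convergence holds at every mass point
and at every Lebesgue point in $(-1,1)$.}

\pf Let $x_j$ be a mass point. By (2.7) and (4.6), the series for $Q_r(x,x_j)$
converges uniformly for $0\le r\le1$ and $x$ in the support. At $r=1$ it is the
orthogonal expansion of the function equal to $1/\omega_j$ at $x_j$ and to $0$
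elsewhere, so it equals that function. This gives convergence at the mass
points. Together with (6.4) it also gives
\[
\sup_{r,x}\int|Q_r(x,y)|\,d\nu(y)<\infty .
\]
As $Q_r$ is symmetric, the operators are uniformly bounded on every $L^p(\nu)$.
They converge to the identity on polynomials, so the statements on norm and
uniform convergence follow by density.

Finally let $x=\cos\theta\in(-1,1)$ be a Lebesgue point. Since $Q_r1=1$,
\[
Q_rg(x)-g(x)=\int Q_r(x,y)\,(g(y)-g(x))\,d\nu(y).
\]
The mass points contribute $o(1)$. By (6.4) with $\theta$ and $\phi$
interchanged, the rest is at most a constant, depending on $\theta$, times
\[
\int_0^\pi\frac{1-r}{(1-r)^2+(\theta-\phi)^2}\,|g(\cos\phi)-g(x)|\,W(e^{i\phi})\,d\phi .
\]
This is the ordinary Poisson integral of an integrable function which has
Lebesgue value $0$ at $\theta$, so it tends to $0$. \qed

\sect{7. Complex orthogonality.}
In this section $\lm$ and $\mu$ are complex and generic. For an entire function
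$g$ let
\[
\hat g_n=\frac1{4\pi i}\oint_\Gamma g[w]P^\mu_n[w]W^\mu(w)\frac{dw}w,
\]
with $\Gamma$ separating $\alpha,\beta,\gamma,\delta$. Define $F_tg$ by the
series in (6.1), and $\wt F_s$ likewise.

\stm{Theorem 2}{For every $t\ne0$, $F_t$ is a bijection of the space of entire
functions, and its inverse is $\wt F_{1/t}$. If $\Gamma$ separates
$\alpha,\beta,\gamma,\delta,tz,t/z$, then
\[
F_tg(x)=\frac1{4\pi i}\oint_\Gamma K_t(x,y)\,g[w]\,W^\mu(w)\frac{dw}w, \tag{7.1}
\]
and the same formula holds for the inverse, with tildes.}

\pf By (2.5), $\hat g_n$ does not change if we subtract from $g$ its Taylor
polynomial of degree $n-1$. With (4.6) this gives
\[
|\hat g_n|\le\const\cdot(B/R)^n\max_{|y|=R}|g(y)|
\]
for all large $R$, where $B$ and the constant do not depend on $R$, $n$ or $g$.
So $F_tg(x)$ is entire in $(t,x)$, and $F_t$ is continuous for locally uniform
convergence. By (2.5) and (6.2), both $\wt F_{1/t}F_t$ and $F_t\wt F_{1/t}$ fix
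all polynomials. Hence they fix all entire functions.

For small $t$, (7.1) follows by termwise integration. By Theorem 1, the only
singularities of the integrand in $w\ne0$ are the points $eq^k$ and their
reciprocals, where $e$ is one of the six listed numbers. A separating cycle
exists for all $t$ outside a discrete set. The integral does not depend on its
choice and is holomorphic in $t$. So (7.1) holds in general. \qed

\sect{8. Real orthogonality.}
We return to admissible parameters, and continue (6.1) beyond $|t|<1$ without
leaving the real line. Let $\varepsilon_k(t)$ be $1$, $\frac12$ or $0$
according as $|t|q^k$ is greater than, equal to or less than $1$. Put
\[
B_k(t,z)=\frac{A^\lm(1/z)}{A^\mu(\zeta)}\,C_k(z,\zeta),\qquad \zeta=\frac1{tq^kz}. \tag{8.1}
\]

\stm{Theorem 3}{Let $g\in L^1(\nu^\mu)$ agree on $[-1,1]$ with a function
holomorphic in $E_R$, whose values we denote by $g[\,\cdot\,]$. For
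$0<\theta<\pi$, the function $t\mapsto F_tg(x)$ continues meromorphically to
$|t|<R$, where
\begin{align*}
F_tg(x)={}&\PV\int K_t(x,y)g(y)\,d\nu^\mu(y) \tag{8.2}\\
&+\sum_{k\ge0}\varepsilon_k(t)\big\{B_k(t,z)\,g[tq^kz]+B_k(t,1/z)\,g[tq^k/z]\big\}.
\end{align*}
The sum is finite. The principal value, taken symmetrically in $\phi$, is
needed only if $|t|q^k=1$ for some $k$. A term of {\rm(8.2)} can have a pole
only if $\nu^\mu$ has mass points and $tz$ or $t/z$ is real.}

\pf A mass point $y_j$ contributes $\omega_jg(y_j)K_t(x,y_j)$. By Theorem 1
this is meromorphic in $t$, with poles only where $tz^{\pm1}$ is real.

In the integral over $[-1,1]$ insert (3.5), and combine the terms in $w$ and
$1/w$ into one integral over the circle. Since
$A^\mu(1/w)W^\mu(w)=1/A^\mu(w)$, we obtain a polynomial in $t$ plus
\[
\sum_{k=0}^\infty\big\{I_k(tq^kz,z)+I_k(tq^k/z,1/z)\big\}, \tag{8.3}
\]
where
\[
I_k(\sigma,z)=\frac1{2\pi i}\oint_{|w|=1}G_k(w)\,\frac{(\sigma w)^{n_0}}{1-\sigma w}\,\frac{dw}w,
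\qquad G_k(w)=\frac{A^\lm(1/z)\,C_k(z,w)\,g[w]}{A^\mu(w)} .
\]
This is valid for every $t$, provided that $I_k$ is read as a principal value
when $|\sigma|=1$. For bounded $t$, the terms of (8.3) with large $k$ are
holomorphic and their sum converges uniformly, by section 5.

The function $G_k$ is holomorphic near the unit circle. In $1/R<|w|\le1$ it is
meromorphic, with poles only at the real zeros of $A^\mu$. Shrinking the
contour slightly continues $I_k$ from $|\sigma|<1$ across $|\sigma|=1$. The
integrand has residue $-G_k(1/\sigma)$ at $w=1/\sigma$. So the continuation
equals
\[
I_k(\sigma,z)+\tfrac12G_k(1/\sigma)\quad(|\sigma|=1),\qquad
I_k(\sigma,z)+G_k(1/\sigma)\quad(1<|\sigma|<R).
\]
For $\sigma=tq^kz$ we have $G_k(1/\sigma)=B_k(t,z)g[tq^kz]$, and (8.2)
follows. \qed

Let $0<|t|<1$. Apply Theorem 3 to $\wt F_s$ and the function $K_t(\cdot,y')$,
which is holomorphic in $E_{1/|t|}$. Continuing (6.3) in $s$, we find for
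$|s|<1/|t|$ and $0<\phi<\pi$ that
\begin{align*}
&\PV\int\wt K_s(y,x)K_t(x,y')\,d\nu^\lm(x) \tag{8.4}\\
&\quad+\sum_{k\ge0}\varepsilon_k(s)\sum_{\pm}\wt B_k(s,w^{\pm1})\,
K_t\big(\tfrac12(sq^kw^{\pm1}+s^{-1}q^{-k}w^{\mp1}),y'\big)=Q^\mu_{st}(y,y').
\end{align*}
When $s=r/t$ and $r\to1$, the right side tends to the delta function in the
precise sense of Lemma 3. This is the real orthogonality of the kernels for
arbitrary $\lm$ and $\mu$.

\sect{9. The $q$-Fourier transformation and its inversion formula.}
We shall use the theorem of Privalov: the Cauchy integral of an integrable
function on a circle or an interval has nontangential limits almost everywhere,
and they are given by Plemelj's formulas (see [21]).

\stm{Theorem 4}{Let $\lm$ and $\mu$ be any admissible quartets, let $0<|t|<1$,
and let $g\in L^1(\nu^\mu)$. Put $f=F_tg$.

{\rm(i)} We have $g=\lim_{r\to1^-}\wt F_{r/t}f$ in $L^1(\nu^\mu)$, at every mass
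point, and at every Lebesgue point in $(-1,1)$. The convergence is in $L^p$ if
$g\in L^p$, $p<\infty$, and uniform if $g$ is continuous. Here $\wt F_{r/t}f$ is
given by its series, and on $(-1,1)$ also by {\rm(8.2)} with tildes.

{\rm(ii)} The function $f[z]$ has radial limits almost everywhere on
$|z|=1/|t|$. With these values in the term $k=0$, for almost every
$y\in(-1,1)$,
\begin{align*}
g(y)={}&\PV\int\wt K_{1/t}(y,x)f(x)\,d\nu^\lm(x) \tag{9.1}\\
&+\sum_{k\ge0}\varepsilon_k(1/t)\big\{\wt B_k(1/t,w)\,f[q^kw/t]+\wt B_k(1/t,1/w)\,f[q^k/tw]\big\}.
\end{align*}}

\pf The coefficients of $f$ are $\hat f_n=m_nN_n^\lm t^n\hat g_n$. So the series
for $\wt F_sf$ converges for $|s|<1/|t|$, and its sum is $Q^\mu_{st}g$. Since $f$
is holomorphic in $E_{1/|t|}$, Theorem 3 applies to it. Part (i) now follows
from Lemma 3.

For (ii) put $\xi=\frac12(tz+1/tz)$, so that $(1-tzw)(1-tz/w)=2tz(\xi-y)$. When
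$z$ is near the circle $|z|=1/|t|$ and $y$ is near $[-1,1]$, no other factor of
the product in (3.6) vanishes. Hence $K_t(x,y)=h(z,y)/(\xi-y)$ with $h$
holomorphic there. The function $(h(z,y)-h(z,\xi))/(\xi-y)$ is holomorphic too.
By (2.7), so are the contributions of the mass points to (6.1). Thus
\[
f[z]=h(z,\xi)\int_{-1}^1\frac{g(y)\,d\nu^\mu(y)}{\xi-y}+f_0(z),
\]
with $f_0$ holomorphic across $|z|=1/|t|$. As $z$ approaches this circle
radially, $\xi$ approaches $(-1,1)$ at a right angle, apart from two
directions. Privalov's theorem gives the radial limits.

Now fix $w$ such that $w^{\pm1}/t$ are not real, and consider (8.2) for
$\wt F_sf(y)$. By the proof of Theorem 3, the integral and the terms with
$k\ge1$ together form a meromorphic function on $1<|s|<1/(q|t|)$, which is
regular at $s=1/t$. The weights $\wt B_0(s,w^{\pm1})$ are regular there as
well. Put $s=r/t$ and let $r\to1$. By (i) we obtain (9.1) for almost every
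$y$. \qed

The roles of $F$ and $\wt F$ are symmetric. So Theorem 4 also covers $|t|>1$,
where $F_t$ is the inverse of $\wt F_{1/t}$.

\sect{10. The range of the transformation.}
Let $1<p<\infty$, and let $v(\theta)$ be an even weight on the circle satisfying
Muckenhoupt's condition $A_p$. Then $L^p(v)\subset L^1$, and by [9] the Riesz
projection is bounded on $L^p(v)$. It follows that the polynomials are dense in
$H^p_v$, the space of functions in the Hardy class $H^1$ of the disc with
boundary values in $L^p(v)$. Let $X^p_v(\nu)$ be the Banach space of functions
on the support of $\nu$ with finite norm
\[
\|g\|=\big\|g[z]/A(z)\big\|_{L^p(v)}+\sum_j|g(x_j)|.
\]
It is contained in $L^1(\nu)$. We omit $v$ when $v=1$; thus $X^2(\nu)=L^2(\nu)$.
The choice $v=W^{1-p/2}$, which is allowed for $3/2<p<3$, gives $L^p(\nu)$.

\stm{Lemma 4}{The map $g\mapsto\hat g(\sigma)=\sum\hat g_n\sigma^n$ is an
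isomorphism of $X^p_v(\nu)$ onto $H^p_v$. Multiplication of the Taylor
coefficients by a regular sequence is an automorphism of $H^p_v$.}

\pf On the unit circle $|A(1/z)|=|A(z)|$ is bounded below. So Lemma 1 gives,
for all $n\ge0$,
\[
P_n(x)=A(1/z)z^n+A(z)z^{-n}+O(q^n|A(z)|). \tag{10.1}
\]
From this and (2.7) we get, for some $\eta<1$,
\[
\hat g_n=\frac1{2\pi}\int_{-\pi}^\pi\frac{g[z]}{A(1/z)}\,z^{-n}\,d\theta+O(\eta^n\|g\|). \tag{10.2}
\]
Hence the map is bounded. It is injective because the polynomials are dense
among the continuous functions on the support.

Given a polynomial $\chi(\sigma)=\sum\chi_n\sigma^n$, put $g=\sum\chi_nP_n/N_n$,
so that $\hat g=\chi$. By (10.1), (2.7) and $N_n=1+O(q^n)$,
\[
|g[z]/A(z)|\le|\chi(z)|+|\chi(1/z)|+\const\cdot\max|\chi_n|,\qquad
|g(x_j)|\le\const\cdot\max|\chi_n|.
\]
Since $v$ is even, $\|g\|\le\const\cdot\|\chi\|_{L^p(v)}$. By density the map is
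onto. The last assertion holds because a regular sequence and its reciprocal
each have the form $\const+O(q^n)$. \qed

Let $x_1,\dots,x_J$ be the mass points of $\nu^\lm$, and put
$\Pi(x)=\prod(x-x_j)$. Let $\mathcal O_R$ be the set of functions on the support
of $\nu^\lm$ of the form
\[
f=L+\Pi h, \tag{10.3}
\]
where $L$ is a polynomial of degree less than $J$, $h$ is holomorphic in $E_R$,
and $\Pi h$ is read as $0$ at the mass points. Both $L$ and $h$ are determined by
$f$, and $f=h$ when $J=0$. We write $h\in H^p(E_R)$ if the $L^p$ norms of
$\theta\mapsto h[\varrho e^{i\theta}]$ stay bounded as $\varrho\to R^-$.

\stm{Theorem 5}{Let $0<|t|<1$ and $R=1/|t|$.

{\rm(i)} For $1<p<\infty$, $F_t$ maps $X^p_v(\nu^\mu)$ one-to-one onto the set of
$f\in\mathcal O_R$ such that $h\in H^1(E_R)$ and $h[e^{i\theta}/t]\in L^p(v)$.
When $v=1$ this condition is simply $h\in H^p(E_R)$.

{\rm(ii)} For $v=1$ and $p=1$ or $p=\infty$, there is a $g\in X^p(\nu^\mu)$ whose
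transform has $h\notin H^p(E_R)$.

{\rm(iii)} For $1<p\le\infty$, a function $f$ is the transform of a function in
$L^p(\nu^\mu)$ if and only if $f\in\mathcal O_R$ and $\wt F_{r/t}f$ is bounded in
$L^p(\nu^\mu)$ as $r\to1^-$. For $p=1$ the same holds with ``convergent'' in
place of ``bounded''.}

\pf We first show that $\mathcal O_R$ consists exactly of the sums
\[
f=\sum_{n=0}^\infty\chi_nt^nP_n^\lm,\qquad \limsup|\chi_n|^{1/n}\le1. \tag{10.4}
\]
Until (10.6) we drop the superscript $\lm$. If $f$ is given by (10.3), then for
large $n$ Lemma 1 gives
\[
\hat f_n=\frac1{2\pi i}\oint_{|z|=1}\frac{\Pi[z]\,h[z]}{A(z)}\,z^n\,\Phi(q^n,z)\,\frac{dz}z .
\]
The zeros of $A$ in the disc are cancelled by those of $\Pi$. So the contour can
be shrunk to any circle of radius greater than $|t|$, and
$\limsup|\hat f_n|^{1/n}\le|t|$. This gives (10.4).

Conversely, let $f$ be given by (10.4). Write $P_n=L_n+\Pi\Delta_n$ with
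$\deg L_n<J$. The polynomial $L_n$ interpolates $P_n$ at the mass points, so its
coefficients are bounded by (2.7). On any circle $|z|=\varrho>1$ free of zeros of
$\Pi[z]$ we have $\Delta_n[z]=O(\varrho^n)$ by (4.6). Hence (10.3) holds with
$L=\sum\chi_nt^nL_n$ and $h=\sum\chi_nt^n\Delta_n$.

Next we compare $h$ with $\chi(\sigma)=\sum\chi_n\sigma^n$. The function
$A(1/z)/\Pi[z]$ is holomorphic and has no zeros in $1<|z|<\infty$. Choose
$1<R_1<R<R_2<R/q$ so that the circles $|z|=R_1,R_2$ contain no zero of $\Pi[z]$
and no point with $z^2\in q^{\mathbb Z}$. On these circles, Lemma 1 gives
\[
\Delta_n[z]-z^nA(1/z)/\Pi[z]=O\big(1+(qR_2)^n\big). \tag{10.5}
\]
By the maximum principle the same bound holds between them. Multiplying by
$\chi_nt^n$ and summing, we obtain
\[
h[z]=\frac{A(1/z)}{\Pi[z]}\,\chi(tz)+h_0(z),\qquad R_1<|z|<R, \tag{10.6}
\]
where $h_0$ is holomorphic across $|z|=R$.

By (10.6), the condition in (i) says exactly that $\chi\in H^p_v$. For $f=F_tg$
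we have $\chi_n=m_n\hat g_n$. So (i) follows from Lemma 4.

For $p=1,\infty$ the same formula shows that $h\in H^p(E_R)$ if and only if
$\hat g\in H^p$. Let $g$ be supported in a short closed interval inside $(-1,1)$.
By (10.2), $\hat g$ is a bounded function plus the Cauchy integrals over two
disjoint arcs. Each of these is holomorphic near the other arc, and the density
on the first arc can be prescribed at will. The density $1$ has an unbounded
Cauchy integral. A positive integrable density that is not in $L\log L$ has a
Cauchy integral outside $H^1$ [21, Chapter VII, \S2]. This proves (ii).

In (iii), necessity follows from (10.4) and Lemma 3. Conversely, let $g$ be a
weak$^*$ limit point of $\wt F_{r/t}f$, or its $L^1$ limit when $p=1$. Then
$\hat g_n=\wt m_nN_n^\mu t^{-n}\hat f_n$. By (6.2), $F_tg$ and $f$ have the same
coefficients, so they are equal. \qed

\sect{11. The transformation on the unit circle.}
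The case $|t|=1$, and $t=i$ in particular, is the one closest to (1.1). Here we
define $F_tg=\lim_{r\to1^-}F_{rt}g$.

\stm{Theorem 6}{Let $|t|=1$.

{\rm(i)} For every $g\in L^1(\nu^\mu)$ the limit exists $\nu^\lm$-almost
everywhere, and for almost every $x\in(-1,1)$
\begin{align*}
F_tg(x)={}&\PV\int K_t(x,y)g(y)\,d\nu^\mu(y) \tag{11.1}\\
&+\frac{M(0)}2\left\{\frac{A^\lm(1/z)}{A^\mu(1/tz)}\,g[tz]+\frac{A^\lm(z)}{A^\mu(z/t)}\,g[t/z]\right\}.
\end{align*}

{\rm(ii)} For $1<p<\infty$, $F_t$ is an isomorphism of $X^p(\nu^\mu)$ onto
$X^p(\nu^\lm)$, with inverse $\wt F_{1/t}$. It is unitary on $L^2$ if
$m_n=(N_n^\lm N_n^\mu)^{-1/2}$. If $g\in L^p(\nu^\mu)$ with $p>3/2$, then $F_tg$
is integrable and $\wt F_{1/t}F_tg=g$ almost everywhere.

{\rm(iii)} Suppose that $A^\mu$ has poles at $\pm1$, as it does when all entries
of $\mu$ lie in the open unit disc. If $t\ne\pm1$, there is a
$g\in L^{3/2}(\nu^\mu)$ whose transform is not integrable. If $t=\pm i$, there is
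a nonzero $g$, lying in $L^p(\nu^\mu)$ for all $p<3/2$, with $F_tg=0$ almost
everywhere.}

\pf (i) At the mass points of $\nu^\lm$ the limit exists by (2.7). Fix $\eta>0$
and write $g=g_1+g_2$, where $g_1$ is the restriction of $g$ to
$\eta\le\phi\le\pi-\eta$. Formula (8.3) holds for $g_1$ with $rt$ in place of
$t$, and the densities $G_k$ are integrable. The terms with $k\ge1$ are
continuous at $r=1$, and Privalov's theorem applies to those with $k=0$. This
gives (11.1) for $g_1$. Now let $x$ be such that $tz$ and $t/z$ are at angular
distance greater than $\eta$ from $\pm1$. Then $K_{rt}(x,y)\to K_t(x,y)$ uniformly
on the support of $g_2$, and $g_2[tz^{\pm1}]=0$. So (11.1) holds for $g_2$ at
$x$. Letting $\eta\to0$ along a sequence proves (i).

(ii) Multiplication of the Taylor coefficients by $m_nN_n^\lm t^n$ is an
automorphism of $H^p$. By Lemma 4 it defines an isomorphism $g\mapsto f$ of
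$X^p(\nu^\mu)$ onto $X^p(\nu^\lm)$. We have $F_{rt}g=Q_r^\lm f$, which tends to
$f$ almost everywhere by Lemma 3. Thus $f=F_tg$. The same argument applies to
$\wt F_{1/t}$, and by (6.2) the two multipliers are reciprocal. Unitarity is
Parseval's formula.

For $1<s<p<\infty$, H\"older's inequality gives
\[
\int|g|^sW^{s/2}d\theta\le\Big(\int|g|^pW\,d\theta\Big)^{s/p}
\Big(\int W^{\frac{s(p-2)}{2(p-s)}}\,d\theta\Big)^{1-s/p}.
\]
Since $\const\cdot\sin^2\theta\le W\le\const$, the last integral is finite if
$s(p-2)>s-p$. When $p>3/2$ this holds for $s$ close to $1$. Then
$L^p(\nu^\mu)\subset X^s(\nu^\mu)$, and the last assertion of (ii) follows.

(iii) Let $t=e^{i\tau}$ with $0<|\tau|<\pi$, and suppose that $F_t$ maps
$L^{3/2}(\nu^\mu)$ into $L^1(\nu^\lm)$. An almost everywhere limit of operators on
a Banach space that are continuous in measure is again continuous in measure
(Banach's principle, see [6]). So the map has a closed graph and is bounded. Let
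$F_t'$ be the transformation with $\lm$ and $\mu$ interchanged and the same
$m_n$. For bounded $\varphi$ and polynomial $g$,
\[
\int\varphi\,F_tg\,d\nu^\lm=\int g\,F_t'\varphi\,d\nu^\mu .
\]
By duality, $F_t'\varphi\in L^3(\nu^\mu)$ for every bounded $\varphi$.

Take for $\varphi$ the indicator function of $|\tau|<\theta<|\tau|+\eta$, with
$\eta$ small. We estimate $F_t'\varphi(y)$ by (11.1) for small $\phi$. By Theorem
1, the integral term has the form
\[
\PV\int_0^\eta\frac{h(\psi,\phi)}{\cos\psi-\cos\phi}\,d\psi,\qquad \psi=\theta-|\tau|,
\]
where $h$ is smooth up to $\psi=\phi=0$. Replacing $h(\psi,\phi)$ by
$h(\phi,\phi)$ causes an error
\[
O\Big(\int_0^\eta\frac{d\psi}{\psi+\phi}\Big)=O(\log1/\phi).
\]
What remains is $O(1)$, because
$\mathrm{PV}\int_0^\pi(\cos\psi-\cos\phi)^{-1}d\psi=0$. Of the two values
$\varphi[tw^{\pm1}]$, one is $1$ and the other is $0$. The surviving term has
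exact order $1/\phi$, since $A^\mu$ has a pole at $1$ while $A^\lm$ is finite and
nonzero at $t^{\pm1}$. Hence $|F_t'\varphi(y)|\ge\const/\phi$ for almost all small
$\phi$. As $W^\mu$ has exact order $\phi^2$, this function is not in
$L^3(\nu^\mu)$, a contradiction.

Finally let $t=\pm i$, and put $g_r(y)=\wt K_{r/t}(y,0)$. For $x=0$ the first
four factors of the product in (3.6) multiply to $|1-r^2w^2|^2\ge\sin^2\phi$. So
by Theorem 1, $|g_r(y)|\le\const/\sin^2\phi$ on $(-1,1)$, and $g_r$ converges
there as $r\to1$. It converges at the mass points by (2.7). By dominated
convergence, $g_r$ tends to a limit $g$ in $L^p(\nu^\mu)$ for every $p<3/2$. The
coefficients of $g$ are $\hat g_n=\wt m_nN_n^\mu t^{-n}P_n^\lm(0)$, so $g\ne0$.
But $F_{rt}g(x)=Q_r^\lm(x,0)$, which tends to $0$ for every $x\ne0$ in
$(-1,1)$ by Lemma 2, and at the mass points by the proof of Lemma 3. \qed

\sect{12. Special cases.}

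\medskip\noindent
{\bf Case I.} {\it The kernel of Askey, Rahman and Suslov.} Let all eight
parameters lie in $(-1,1)$, with $a\alpha\ne0$, and take
\[
m_n=\frac{(ab,ac,ad)_n}{N_n^\lm\,(\alpha\beta,\alpha\gamma,\alpha\delta)_n}. \tag{12.1}
\]
The kernel $P_t^{\lm,\mu}$ of [2, (3.7)] is then $K_{\alpha t/a}/2\pi$, and
$\wt m_n$ is (12.1) with $\lm$ and $\mu$ interchanged. Theorem 1 holds with
$n_0=1$ and
\[
\sum_{l=0}^\infty\kappa_lu^l=\frac{(ab,ac,ad)_\infty}{(\alpha\beta,\alpha\gamma,\alpha\delta)_\infty}\,
\frac{(1-abcdu^2/q)\,(bcu,bdu,\alpha\gamma u,\alpha\delta u)_\infty}{(abcdu/q,qu,abu,\gamma\delta u)_\infty}, \tag{12.2}
\]
whether or not (1.2) is satisfied. Under (1.2), the transformation
[2, (13.7)] is $F_t$ with $t=e^{i\tau}c/\gamma$. If
$q^{1-N}<\gamma/c<q^{-N}$, then (9.1) has $N$ pairs of point terms, as in [2].
The values $\gamma/c=q^{-N}$, $N\ge1$, which are omitted there, give a principal
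value and one more pair with weight $\frac12$. The value $\gamma=c$ falls under
Theorem 6.

\medskip\noindent
{\bf Case II.} {\it Continuous $q$-Hermite polynomials.} Let $\lm=\mu=0$ and
$m_n=1/N_n$. By Rogers' formula (see [1, (2.5)]),
\[
K_t(x,y)=\frac{(q,t^2)_\infty}{(tzw,tz/w,tw/z,t/zw)_\infty}.
\]
Comparing the residues at $t=q^{-k}/zw$ with (3.5), we find
\[
C_k(z,w)=q^k\,\frac{(q^{k+1}z^2w^2)_k}{(q,qz^2,qw^2)_k}. \tag{12.3}
\]
At $t=q^{-1/2}$ the kernel vanishes, and (8.2) reduces to the familiar
difference operator
\[
F_tg(x)=\frac{g[q^{-1/2}z]}{1-z^{-2}}+\frac{g[q^{1/2}z]}{1-z^2}.
\]
The $q$-fractional integral of order $\sigma>0$ in [12] is a constant multiple of
$g\mapsto\psi F_t(g/\psi)$, with $t=q^{\sigma/2}$ and
$\psi=(-q^{1/4}z,-q^{1/4}/z;q^{1/2})_\infty$. Since $\psi$ is positive and
continuous on $[-1,1]$, Theorem 5 gives its range on $X^p_v(\nu)$ and on
$L^p(\nu)$. This answers the question raised in [12] for these weights.

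\medskip\noindent
{\bf Case III.} {\it Parameters in general position.} When $z^2=q^{-k}$, the
terminating $q$-binomial theorem sums (3.2) to
\[
S_k(a,b;z)=(-z)^{-k}q^{-k(k-1)/2}(az,bz)_k .
\]
Suppose that no entry of $\lm$ has the form $\pm q^{j/2}$, $j\in\mathbb Z$, and
that $t^2\notin q^{\mathbb Z}$. For $k\ge1$, the term $\kappa_0e_k^\lm(z)$ of
$C_k(z,1/tq^kz)$ then has a pole at $z=q^{-k/2}$, and no other term has one. So
no weight $B_k(t,\cdot)$ vanishes identically, and every point term in (8.2)
really occurs.

\bigskip\noindent{\bf References}
\begin{enumerate}\small
\item Askey, R., Atakishiyev, N.M. and Suslov, S.K. (1993). {\it An analog of the
Fourier transformation for a $q$-harmonic oscillator}, Symmetries in Science VI,
Plenum Press, 57--63; arXiv:math/9307205.
\item Askey, R., Rahman, M. and Suslov, S.K. (1996). {\it On a general $q$-Fourier
transformation with nonsymmetric kernels}, J. Comput. Appl. Math. {\bf 68},
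25--55; arXiv:math/9411229.
\item Askey, R. and Wainger, S. (1966). {\it A transplantation theorem between
ultraspherical series}, Illinois J. Math. {\bf 10}, 322--344.
\item Askey, R. and Wilson, J.A. (1985). {\it Some basic hypergeometric orthogonal
polynomials that generalize Jacobi polynomials}, Mem. Amer. Math. Soc. \#319.
\item Cohl, H.S. and Groenevelt, W. (2026). {\it Connection formulas for
Askey--Wilson polynomials and related expansions}, arXiv:2602.15824.
\item Garsia, A.M. (1970). {\it Topics in Almost Everywhere Convergence}, Markham.
\item Gasper, G. and Rahman, M. (1990). {\it Basic Hypergeometric Series},
Cambridge University Press.
\item Geronimo, J.S. and Case, K.M. (1980). {\it Scattering theory and polynomials
orthogonal on the real line}, Trans. Amer. Math. Soc. {\bf 258}, 467--494.
\item Hunt, R., Muckenhoupt, B. and Wheeden, R. (1973). {\it Weighted norm
inequalities for the conjugate function and Hilbert transform}, Trans. Amer.
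Math. Soc. {\bf 176}, 227--251.
\item Ismail, M.E.H. (1986). {\it Asymptotics of the Askey--Wilson and $q$-Jacobi
polynomials}, SIAM J. Math. Anal. {\bf 17}, 1475--1482.
\item Ismail, M.E.H. and Wilson, J.A. (1982). {\it Asymptotic and generating
relations for the $q$-Jacobi and ${}_4\phi_3$ polynomials}, J. Approx. Theory
{\bf 36}, 43--54.
\item Ismail, M.E.H., Zhang, R. and Zhou, K. (2020). {\it $q$-Fractional
Askey--Wilson integrals and related semigroups of operators}, arXiv:2012.07549.
\item Ismail, M.E.H. and Zhou, K. (2023). {\it $q$-Fractional integral operators
with two parameters}, arXiv:2311.00261.
\item Koelink, H.T. and Van der Jeugt, J. (1999). {\it Bilinear generating
functions for orthogonal polynomials}, Constr. Approx. {\bf 15}, 481--497;
arXiv:q-alg/9704016.
\item Rahman, M. and Suslov, S.K. (1993). {\it Singular analogue of the Fourier
transformation for the Askey--Wilson polynomials}, Preprint CRM--1915,
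Universit\'e de Montr\'eal.
\item Rahman, M. and Verma, A. (1991). {\it Positivity of the Poisson kernel for
the Askey--Wilson polynomials}, Indian J. Math. {\bf 33}, 287--306.
\item Spiridonov, V.P. and Warnaar, S.O. (2006). {\it Inversions of integral
operators and elliptic beta integrals on root systems}, Adv. Math. {\bf 207},
91--132.
\item Suslov, S.K. (2007). {\it An algebra of integral operators}, Electron.
Trans. Numer. Anal. {\bf 27}, 140--155.
\item Szeg\H o, G. (1975). {\it Orthogonal Polynomials}, 4th ed., Amer. Math. Soc.
\item Wiener, N. (1933). {\it The Fourier Integral and Certain of Its
Applications}, Cambridge University Press.
\item Zygmund, A. (1959). {\it Trigonometric Series}, 2nd ed., Cambridge
University Press.
\end{enumerate}
\end{document}
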